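# The Exact Detection Boundary for a Change Point in High-Dimensional Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a change in the covariance matrix of $n$ independent Gaussian vectors can be detected if the dimension $p$ is proportional to $n$. The two covariance matrices and the location of the change are unknown. The ratio $y=p/n$ may exceed one, and either segment may be much shorter than the dimension. Let $\rho$ be the smallest signal strength under the alternative, measured in the affine-invariant Frobenius norm. Consistent detection is possible if and only if $e\rho/2-\sqrt{2\log\log n}\to\infty$. Here $e$ is an explicit function of $y$ and of a bound $\kappa$ on the condition number, with a phase transition at $\kappa(1-y)=1$. A ridge-whitened CUSUM test attains this boundary without knowledge of $\kappa$. The lower bound holds for all tests and rests on priors whose likelihood ratio is an exact ratio of determinants. We also give a consistency condition for the sequential likelihood ratio test and show that it is optimal in order.

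## 1 Introduction

Change point analysis goes back at least to Page (1954). For a change in a high-dimensional mean, the limits of detection are now well understood. Liu, Gao and Samworth (2021) found the minimax rate and, for dense changes with known noise covariance, the sharp constant.

Much less is known for covariance matrices. The procedures of Csörgő and Horváth (1997) and Aue et al. (2009) are calibrated for fixed dimension. Ryan and Killick (2023) and Dörnemann and Dette (2024) allow the dimension to be proportional to the sample size, but both segments must be longer than the dimension. Dörnemann and Dette derive the null limit of the sequential likelihood ratio process. They leave open under which conditions on the two covariance matrices the change is detected.

The existing optimality theory does not answer this question. Cai and Ma (2013), Butucea and Zgheib (2016) and Hansen, Ploberger and Tong (2026) study tests of a *known* covariance matrix. Li and Chen (2012) compute the power of one particular two-sample test. Wang, Yu and Rinaldo (2021) and Moen (2024) give minimax bounds for covariance change points in operator norm, up to constants or logarithmic factors. To our knowledge, neither a sharp detection boundary nor the exact cost of the unknown covariance matrix has been obtained.

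We obtain both. Suppose that the change occurs at time $k$, and let $\Sigma$ be the pooled covariance matrix. The boundary is
$$
\frac{k(n-k)}{n}\,\big\|\Sigma^{-1/2}(\Sigma_1-\Sigma_n)\Sigma^{-1/2}\big\|_F^2=\frac{2p\sqrt{2\log\log n}}{e(p/n,\kappa)},
$$
where $\kappa$ bounds the condition number and
$$
e(y,\kappa)=\begin{cases}1-y, & \kappa(1-y)\ge 1,\\[2pt] \big(\kappa^2-(\kappa-1)^2/y\big)^{-1}, & \kappa(1-y)<1.\end{cases}\tag{1.1}
$$
Table 1 shows that the factor $e$ can be far below one.

| | $y=0.25$ | $0.5$ | $0.75$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $\kappa=1.25$ | 0.762 | 0.696 | 0.676 | 0.667 | 0.653 |
| $\kappa=2$ | 0.750 | 0.500 | 0.375 | 0.333 | 0.286 |
| $\kappa=5$ | 0.750 | 0.500 | 0.250 | 0.111 | 0.059 |

*Table 1. Values of $e(y,\kappa)$.*

The main contributions are the following.

- We give a necessary and sufficient condition for consistent detection at every limiting ratio $p/n\in(0,\infty)$ and without trimming. It fixes the leading constant and locates the transition up to a bounded additive term.
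- We construct one test that attains the boundary for all $\kappa$ simultaneously. Its size is controlled under every covariance matrix.
- We prove the lower bound over all tests, without invariance restrictions. The least favourable change is hidden in a subspace of slowly growing dimension on which the variance is small.
- We answer the question of Dörnemann and Dette for Gaussian data, with the kurtosis in their statistic set to its true value.

Several ingredients come from earlier work. Priors of the form $\Sigma^{-1}=I+UU^\top$ were introduced by Kiefer and Schwartz (1965) to prove admissibility. We add a Gaussian weight and let the rank grow. Without regularization, our statistic is a recentred version of the quadratic statistic of Nagao (1973). Ridge whitening was used for means by Li et al. (2020), and for mean change points, with a grid of ridge parameters, by Li and Xu (2026). The geometric grid of locations follows Liu, Gao and Samworth (2021). We also use Stein's method for Laplace eigenfunctions (Meckes, 2009) and truncated second moments (Ingster and Suslina, 2003).

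Section 2 presents the test and the main results. Section 3 treats its size, and Section 4 lists open problems. The proofs are in Section 5 and the supplementary Section A.

## 2 Change point analysis by a whitened CUSUM process

Let $Y_i\sim\mathcal N_p(0,\Sigma_i)$, $1\le i\le n$, be independent. We test
$$
H_0:\ \Sigma_1=\dots=\Sigma_n\qquad\text{against}\qquad H_1:\ \Sigma_1=\dots=\Sigma_k\ne\Sigma_{k+1}=\dots=\Sigma_n,
$$
where $k\in\{1,\dots,n-1\}$ is unknown. We make two assumptions.

**(A-1)** $y=p/n\to y_\infty\in(0,\infty)$.

**(A-2)** $aI\preceq\Sigma_1,\Sigma_n\preceq\kappa aI$ for some unknown $a>0$, where $\kappa>1$ is fixed.

Put $t=k/n$, $\tau=\tau_k=t(1-t)$ and $\Sigma=t\Sigma_1+(1-t)\Sigma_n$. The signal strength is
$$
\mathcal E=\frac{\|H\|_F^2}{y},\qquad H=\sqrt\tau\,\Sigma^{-1/2}(\Sigma_1-\Sigma_n)\Sigma^{-1/2}.
$$
It is invariant under invertible linear transformations of the data. The minimax risk is
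$$
\mathcal R_n(\rho)=\inf_\varphi\Big\{\sup_{H_0}\mathbb E\varphi+\sup_{H_1:\ \mathcal E\ge\rho}\mathbb E(1-\varphi)\Big\}.
$$
The infimum is over all tests, and both suprema are subject to (A-2).

To define our test, let $X=(x_1,\dots,x_n)=n^{-1/2}(Y_1,\dots,Y_n)$ and $S=XX^\top$. For $\lambda>0$, and for $\lambda=0$ if $p<n$, set
$$
G=(S+\lambda I)^{-1},\qquad K=X^\top GX,\qquad B=K-\tfrac1n(\operatorname{tr}K)I .
$$
For a candidate location $l$, let $D_l$ be the diagonal matrix with entries $d_i=\sqrt{(n-l)/l}$ for $i\le l$ and $d_i=-\sqrt{l/(n-l)}$ for $i>l$. Our statistics are
$$
V_l=\operatorname{tr}(BD_l),\qquad T_l=\operatorname{tr}(BD_lBD_l).
$$
The matrix $XD_lX^\top$ is the CUSUM matrix of the sample covariances. Thus $T_l$ is a centred version of its squared Frobenius norm after whitening by $G^{1/2}$.

Write $L=\log\log n$ and $l_*=l\wedge(n-l)$. We scan over two grids.

- The set $\mathcal K$ contains $\lceil(1+1/L)^j\rceil$ and $n-\lceil(1+1/L)^j\rceil$ for all $j\ge0$ with $(1+1/L)^j\le n/2$.
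- The set $\Lambda$ contains the numbers $(1+1/L)^j$, $j\in\mathbb Z$, that lie between $L^{-1}\operatorname{tr}S/p$ and $L\operatorname{tr}S/p$. It also contains $0$ if $p<n$.

Put
$$
w_l=L^{-3}\big(1/\log n+l_*^{-1/4}\big).
$$
Let $c_{l,\lambda}$ be the upper $w_l$-quantile of $T_l$ when $X$ is replaced by $XO$, with $X$ fixed and $O$ Haar distributed on the orthogonal group $O(n)$. The test $\varphi_n$ rejects if
$$
T_l>c_{l,\lambda}\quad\text{or}\quad |V_l|>\log n\qquad\text{for some }(l,\lambda)\in\mathcal K\times\Lambda.\tag{2.1}
$$

**Theorem 1.** *Assume (A-1) and (A-2). Let $e=e(p/n,\kappa)$ and $\rho_n>0$, and put*
$$
z_n=\frac{e\rho_n}{2}-\sqrt{2\log\log n}.
$$

*(i) We have $\mathcal R_n(\rho_n)\ge\Phi(-z_n)-o(1)$, where $\Phi$ is the standard normal distribution function.*

*(ii) The size of $\varphi_n$ tends to zero uniformly over all positive definite covariance matrices. If $z_n\to\infty$, its power tends to one uniformly over all alternatives with $\mathcal E\ge\rho_n$.*

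*In particular, $\mathcal R_n(\rho_n)\to0$ if and only if $z_n\to\infty$, and $\mathcal R_n(\rho_n)\to1$ if $z_n\to-\infty$.*

**Remark 1.** Put $s=\min\{1,(\kappa-1)/(\kappa y)\}$. Direct substitution gives $1-ys\ge1/\kappa$ and
$$
e=\frac{1-ys^2}{(s+\kappa(1-s))^2}=\frac{(1-ys)^2}{1-ys^2}.\tag{2.2}
$$
The first expression arises in the upper bound and the second in the lower bound. The number $s$ is the optimal degree of whitening, and $s=1$ corresponds to $\lambda=0$. The phase transition in (1.1) is the point at which the optimal ridge parameter becomes positive.

For $p<n$, no bound on the condition number is needed. Consider instead

**(A-3)** $\Sigma_1$ is an arbitrary positive definite matrix, and $\kappa^{-1}\Sigma_1\preceq\Sigma_n\preceq\kappa\Sigma_1$ for a fixed $\kappa>1$.

**Corollary 1.** *If $y_\infty<1$, Theorem 1 holds with (A-3) in place of (A-2) and with $e=1-p/n$. The affine-invariant test obtained from (2.1) with $\Lambda=\{0\}$ attains the boundary.*

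We now turn to the likelihood ratio statistic. Let $\hat\Sigma_{i:j}$ be the centred sample covariance matrix of $Y_i,\dots,Y_j$, and let
$$
\ell_k=t\log|\hat\Sigma_{1:k}|+(1-t)\log|\hat\Sigma_{k+1:n}|-\log|\hat\Sigma_{1:n}|.
$$
Its null mean $\mathbb E_{H_0}\ell_k$ is free of parameters. The test of Dörnemann and Dette (2024) rejects when the minimum of the standardized $\ell_k$ over $k/n\in[t_0,1-t_0]$ falls below a fixed quantile. With the kurtosis set to $3$, their centring is $\mathbb E_{H_0}\ell_k+O(1)$ and their scaling is of order one. Their Theorem 1 shows that the minimum converges in distribution under $H_0$.

**Theorem 2.** *Assume (A-1) and (A-3) with $y_\infty<t_0<1/2$, and restrict the alternatives to $k/n\in[t_0,1-t_0]$. There is a constant $c>0$ such that, uniformly over these alternatives,*
$$
\ell_k-\mathbb E_{H_0}\ell_k\le-c\,\mathcal E+O_{\mathbb P}(1).
$$
*Hence the likelihood ratio test is consistent whenever $\mathcal E\to\infty$. The minimax risk of this restricted problem tends to zero if and only if $\rho_n\to\infty$.*

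## 3 Finite-sample properties

**Size.** Under $H_0$, the matrices $X$ and $XO$ have the same law and the same $S$. The grid $\Lambda$ and the critical values depend only on $S$. Hence $\mathbb P(T_l>c_{l,\lambda}\mid S)\le w_l$ holds exactly, whatever the covariance matrix. Lemma 1(a) below gives $\mathbb P(|V_l|>\log n\mid S)\le C/\log^2n$. Moreover,
$$
|\Lambda|\le CL\log L,\qquad |\mathcal K|\le CL\log n,\qquad \sum_{l\in\mathcal K}w_l\le CL^{-2}.
$$
The size of $\varphi_n$ is therefore $O(\log L/L)$. This proves the first claim of Theorem 1(ii). The grids and weights are chosen for the asymptotic theory, and we report no simulations.

**Short segments.** The test inverts only the full-sample matrix $S+\lambda I$, so it needs no trimming. Suppose that a fixed fraction of the eigenvalues of $\Sigma_1^{-1}\Sigma_n$ stays away from one. Then $\mathcal E$ is of order $k\wedge(n-k)$, and a segment of $C\sqrt{\log\log n}$ observations suffices for detection.

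## 4 Future directions

The lower bound extends to every larger model, for instance one with unknown means or non-Gaussian entries. Our upper bounds are proved only for centred Gaussian data. For bounded $z_n$, we do not determine whether the lower bound $\Phi(-z_n)$ is attained. Theorem 2 does not cover the likelihood ratio test with an estimated kurtosis. Temporal dependence and multiple changes also remain open.

## 5 Proofs of main results

We write $\|\cdot\|$ for the operator norm. The constants $c,C>0$ may change from line to line. We write $\xi=O_*(a)$ if $\|\xi\|_{L^j}\le C_ja$ for every fixed $j$. For matrices this refers to the operator norm. Put $R=I-K$ and $v=n^{-1}\operatorname{tr}B^2$. Note that $0\preceq K\preceq I$ and $\|GX\|^2\le\|G\|$.

The contrasts satisfy
$$
\operatorname{tr}D_k=0,\qquad \operatorname{tr}D_k^2=n,\qquad \sum_i|d_i|=2n\sqrt{\tau_k},\qquad \|D_k\|\le\tau_k^{-1/2},
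$$
and $D_k^2=I+\gamma_kD_k$ with $\gamma_k=(1-2k/n)/\sqrt{\tau_k}$. Let $\alpha_{kl}=n^{-1}\operatorname{tr}(D_kD_l)$. For $l\le k$ we have $\alpha_{kl}^2=l(n-k)/\{k(n-l)\}$.

If all $\Sigma_i\preceq I$, the Gaussian Poincaré inequality in $L^j$ states that
$$
\|f(X)-\mathbb Ef(X)\|_{L^j}\le C_jn^{-1/2}\big\|\,\|\nabla f(X)\|_F\big\|_{L^j}.\tag{5.1}
$$
For a fixed symmetric matrix $E$, differentiation gives
$$
\nabla_X\operatorname{tr}(KE)=2\,GXER.\tag{5.2}
$$

The following two lemmas are proved in Section A. The first describes the null distribution conditionally on $S$.

**Lemma 1.** *Let $B=OAO^\top$ with $O$ Haar distributed, where $A$ is fixed, symmetric and traceless and $\|A\|\le1$. All constants below are absolute.*

*(a) $T_k=O_*(1)$ and $V_k=O_*(1)$.*

*(b) There are random variables $\zeta_k=O_*(n^{-1/2})$ and $\Gamma_{kl}=4v^2\alpha_{kl}^2+O_*\big(1/(n\tau_k\wedge n\tau_l)\big)$ such that, for smooth $f$ and $T=(T_l)_l$,*
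$$
\mathbb E[(T_k-v+\zeta_k)f(T)]=\sum_l\mathbb E[\Gamma_{kl}\,\partial_lf(T)].
$$
*In particular, $\sup_z|\mathbb P(T_k\le v+2vz)-\Phi(z)|\le Cv^{-2}(n\tau_k)^{-1/2}$.*

*(c) $\mathbb E\exp(\theta T_k)\le C\exp(C\theta^2)$ for $0\le\theta\le n\tau_k/16$.*

The second lemma holds under both hypotheses. Define
$$
\bar G=\mathbb EG,\qquad r_i=\big(1+n^{-1}\operatorname{tr}\Sigma_i\bar G\big)^{-1},\qquad \bar r=tr_1+(1-t)r_n .
$$
Let $r=r(\lambda)$ be the unique positive solution of the Marčenko–Pastur equation
$$
r=1-n^{-1}\operatorname{tr}M,\qquad M=r\Sigma(r\Sigma+\lambda I)^{-1}.\tag{5.3}
$$
Put $\omega=n^{-1}\operatorname{tr}M^2$ and $v_0=r^2\omega/(1-\omega)$.

**Lemma 2.** *Suppose that $\kappa^{-1}I\preceq\Sigma_1,\Sigma_n\preceq I$ and $\lambda\le C$, and that either $y\le1-c$ or $\lambda\ge c$. Then $r_i$, $r$, $1-\omega$ and $v_0$ are of order one, and $r(\cdot)$ has two bounded derivatives. Moreover:*

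*(a) Let $G'$ be the version of $G$ with at most two columns of $X$ deleted. Then $G'=O_*(1)$. If $x\sim\mathcal N(0,\Sigma_i/n)$ is independent of $G'$ and $j\in\{1,2\}$, then*
$$
\mathbb E\big[xx^\top(1+x^\top G'x)^{-j}\mid G'\big]=n^{-1}r_i^j\Sigma_i+O_*(n^{-2}).
$$

*(b) $R_{ii}=r_i+O_*(n^{-1/2})$ and $\mathbb ER_{ii}=r_i+O(n^{-1})$. For $i\ne j$, we have $K_{ij}=O_*(n^{-1/2})$ and*
$$
\mathbb EK_{ij}^2=n^{-2}r_i^2r_j^2\,\mathbb E\operatorname{tr}(\Sigma_iG\Sigma_jG)+O(n^{-2}).
$$

*(c) For fixed symmetric $A$, $\ \mathbb E\operatorname{tr}(AGAG)\ge\operatorname{tr}(A\bar GA\bar G)-C\|A\|_F^2/n$.*

*(d) With $\delta=n^{-1}+n^{-1/2}\|H\|_F$,*
$$
|\bar r-r|+\|\bar G-(r\Sigma+\lambda I)^{-1}\|\le C\delta,\qquad n^{-1}\operatorname{tr}R=r+O_*(\delta),\qquad v=v_0+O_*(\delta^{1/2}).
$$

### 5.1 Proof of Theorem 1(i): the lower bound

In this subsection, "with high probability" means with probability at least $1-n^{-c}$. Fix $\theta\in[c,C\sqrt L]$. We consider locations $k$ with $n^{1-1/L}/2\le k\le n/2$, and all estimates are uniform in $k$. Write $D=D_k$ and $\gamma=\gamma_k$. Then $\|D\|$, $|\gamma|$ and $\theta$ are at most $n^{o(1)}$.

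**Step 1: the priors.** With $s$ as in Remark 1, put
$$
s'=s(1-1/L),\qquad r=1-ys',\qquad \lambda=r(1-s')/s',\qquad q=1/r-1 .
$$
Then $c/L\le\lambda\le C$ and $r\ge1/\kappa+c/L$. If $y>1-1/(2\kappa)$, then $s\le1-c$ and so $\lambda\ge c$. Thus Lemma 2 applies. For $\Sigma=I$, this $r$ solves (5.3), with $M=s'I$ and $v_0=r^2ys'^2/(1-ys'^2)$. Put
$$
m=\lfloor n^{1/4}\rfloor,\qquad \varepsilon^2=\frac{\theta}{mv_0},\qquad \beta=\varepsilon^2(1-r)\gamma,\qquad \lambda_0=\lambda\{1+\varepsilon^2(1-r)\}.
$$
For $U=(U_+,U_-)\in\mathbb R^{p\times 2m}$, define
$$
\Sigma_i^{-1}=I+\{1+(\beta+\varepsilon)d_i\}U_+U_+^\top+\{1+(\beta-\varepsilon)d_i\}U_-U_-^\top .
$$
For large $n$ we have $\Sigma_i\preceq I$. Give $U$ the proper prior density proportional to
$$
\prod_{i=1}^n|\Sigma_i|^{1/2}\exp\big(-n\lambda\|U\|_F^2/2\big),
$$
and let $\mathbb P_k$ be the joint law of $(U,X)$. Define $\mathbb P_0$ in the same way, with $\varepsilon=\beta=0$ and with $\lambda_0$ in place of $\lambda$. It is a mixture of null distributions and does not depend on $k$. The matrices $G$, $K$ and $B$ are always computed with $\lambda$.

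The determinants in the prior cancel those in the likelihood. With $W=XDX^\top$, the joint density under $\mathbb P_k$ is proportional to
$$
\exp\Big\{-\frac n2\operatorname{tr}S-\frac n2\sum_\pm\operatorname{tr}U_\pm^\top\big(S+\lambda I+(\beta\pm\varepsilon)W\big)U_\pm\Big\}.\tag{5.4}
$$
Integrating out $U$, we find that the likelihood ratio $\mathcal L_k$ of the two marginal laws of $X$ satisfies, exactly,
$$
\log\mathcal L_k=\text{const}-\frac m2\sum_\pm\log\big|I+(\beta\pm\varepsilon)KD\big|+m\log\big|I+\varepsilon^2(1-r)\lambda G\big|.\tag{5.5}
$$

**Step 2: the priors concentrate on the model.** This step applies to both $\mathbb P_0$ and $\mathbb P_k$. Given $U$, the matrix $X$ differs by rank at most $2m$ from a matrix with independent $\mathcal N(0,1/n)$ entries. The corresponding matrices $K$ differ by a matrix of rank at most $4m$ and norm at most one. Put $\bar K=n^{-1}\operatorname{tr}K$. Lemmas 1(a) and 2(d), applied with $\Sigma=I$, give with high probability
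$$
|\bar K-1+r|\le Cm/n,\qquad |v-v_0|\le n^{-c},\qquad |V_k|\le mn^{o(1)}.\tag{5.6}
$$
In particular, $n^{-1}\operatorname{tr}G=(y-\bar K)/\lambda=q+O(n^{-c})$.

By (5.4), the columns of $U$ are conditionally independent centred Gaussian vectors given $X$. Since $-\|D\|S\preceq W\preceq\|D\|S$, their covariance matrices lie between $(1-n^{-c})G/n$ and $(1+n^{-c})G/n$. Each of the $4m^2$ entries of $Q=U^\top U$ therefore has conditional variance at most $C/(n\lambda^2)$. Chebyshev's inequality shows that, with high probability,
$$
\|Q-qI\|\le n^{-c}.\tag{5.7}
$$

On this event, rotate $\mathbb R^p$ so that $U$ consists of $Q^{1/2}$ followed by zero rows. Then $\Sigma_i$ is block diagonal, with blocks $rI_{2m}+O(n^{-c})$ and $I_{p-2m}$. Hence $\kappa^{-1}I\preceq\Sigma_i\preceq I$, and (A-2) holds.

Under $\mathbb P_k$, use $\Sigma_1-\Sigma_n=\Sigma_1(\Sigma_n^{-1}-\Sigma_1^{-1})\Sigma_n$, $\ d_1-d_n=\tau^{-1/2}$ and $|\beta|/\varepsilon\le n^{-c}$. These show that the only nonzero block of $H$ is
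$$
-\varepsilon qr\,\{\operatorname{diag}(I_m,-I_m)+O(n^{-c})\}.
$$
Since $qr=ys'$, the second formula in (2.2) yields
$$
\mathcal E=2m\varepsilon^2ys'^2\{1+O(n^{-c})\}=\frac{2\theta}{e}\{1+O(1/L)\}.\tag{5.8}
$$

**Step 3: expansion of the likelihood ratio.** Expand the logarithms in (5.5), and use
$$
\operatorname{tr}(KD)^2=T_k+2\bar K\gamma V_k+n\bar K^2,\qquad \lambda\operatorname{tr}G=p-n\bar K .
$$
The choices of $\beta$ and $\lambda_0$ cancel the terms that are linear in $V_k$ and $\bar K$. With $Z_k=(T_k-v_0)/(2v_0)$, we obtain
$$
\log\mathcal L_k=\text{const}+\theta Z_k+F_1+F_2,
$$
where
$$
F_1=m\varepsilon^2\Big\{\gamma V_k(\bar K-1+r)+\frac n2(\bar K-1+r)^2\Big\}
$$
and
$$
F_2=\frac{m\beta^2}{2}\operatorname{tr}(KD)^2+\frac m2\sum_{j\ge3}\sum_\pm\frac{(-\beta\mp\varepsilon)^j}{j}\operatorname{tr}(KD)^j-m\sum_{j\ge2}\frac{\{-\varepsilon^2(1-r)\}^j}{j}\operatorname{tr}(\lambda G)^j .
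$$
By (5.6), $|F_1|\le n^{o(1)}m^2/n\le n^{-c}$ with high probability.

For $F_2$, formula (5.2) gives $\|\nabla\operatorname{tr}(KD)^j\|\le2j\lambda^{-1/2}\|D\|^j$. Also $\|\nabla\operatorname{tr}(\lambda G)^j\|\le2j\lambda^{-1/2}$. The terms $\pm\varepsilon^3$ cancel, so
$$
\sup_X\|\nabla F_2(X)\|\le m\varepsilon^4n^{o(1)}=n^{o(1)}/m .
$$
Let $X^*$ have independent columns with covariance $n^{-1}\operatorname{diag}(rI_{2m},I_{p-2m})$. The function $F_2$ is invariant under rotations of $\mathbb R^p$. Given $U$ satisfying (5.7), generate $X$ and $X^*$ from the same standard Gaussian matrix, in the coordinates of Step 2. Then $X-X^*$ has rank at most $2m$, and its norm is at most $n^{-c}$ with high probability. Duality of the operator and nuclear norms gives $|F_2(X)-F_2(X^*)|\le n^{-c}$. By (5.1), $\operatorname{Var}F_2(X^*)\le n^{o(1)}/m^2$.

So $F_2$ concentrates around the same constant $\mathbb EF_2(X^*)$ under $\mathbb P_0$ and $\mathbb P_k$. Consequently there are a constant $C_k$ and a set $\mathcal B_k$ of data matrices, of high probability under both laws, such that
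$$
\mathcal L_k=C_k\exp(\theta Z_k)\{1+O(n^{-c})\}\quad\text{on }\mathcal B_k.\tag{5.9}
$$

**Step 4: exponential moments.** Let $\theta_1,\theta_2\in[0,C\sqrt L]$, and put
$$
\xi=\theta_1Z_k+\theta_2Z_l,\qquad \sigma^2=\theta_1^2+\theta_2^2+2\theta_1\theta_2\alpha_{kl}^2,\qquad \psi(u)=\mathbb E_0\exp(u\xi).
$$
Lemma 1 applies under $\mathbb P_0$ conditionally on $S$. Part (c) gives $\psi(u)\le\exp(CL)=n^{o(1)}$ for $0\le u\le2$. Part (b), (5.6) and the Cauchy–Schwarz inequality then give $\psi'(u)=u\sigma^2\psi(u)+O(n^{-c})$ on $[0,1]$. Therefore
$$
\mathbb E_0\exp(\xi)=\exp(\sigma^2/2)\{1+O(n^{-c})\}.\tag{5.10}
$$

Put $\tilde{\mathcal L}_k=\exp(\theta Z_k-\theta^2/2)$. Its second moment under $\mathbb P_0$ is $n^{o(1)}$, so $\mathbb E_0[\tilde{\mathcal L}_k;\mathcal B_k^c]\to0$. Also $\mathbb E_0[\mathcal L_k;\mathcal B_k]=\mathbb P_k(\mathcal B_k)\to1$. Hence (5.9) forces $C_k\exp(\theta^2/2)\to1$, and
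$$
\mathbb E_0|\mathcal L_k-\tilde{\mathcal L}_k|\to0.\tag{5.11}
$$

**Step 5: averaging over locations.** By passing to subsequences, we may assume that $z_n\to z_\infty\in[-\infty,\infty)$, since the claim is trivial for $z_\infty=\infty$. Fix a real $z>z_\infty$ and let $\theta=\sqrt{2L}+z$. By (5.8), $\mathcal E\ge\rho_n$ with high probability under $\mathbb P_k$.

Use the locations $k=\lfloor nL^{-2j}\rfloor$ for $1\le j\le N$, where $N=\lfloor\log n/(2L\log L)\rfloor$. Distinct locations satisfy $\theta^2\alpha_{kl}^2\le C/L$. Let
$$
u=\sqrt{2\log(N/L)}=\sqrt{2L}+o(1),\qquad \mathcal L'=\frac1N\sum_k\tilde{\mathcal L}_k\,1\{Z_k\le u\}.
$$
By Step 2, (5.11) and the Neyman–Pearson lemma,
$$
\mathcal R_n(\rho_n)\ge\mathbb E_0\min\Big(1,\frac1N\sum_k\mathcal L_k\Big)-o(1)\ge\mathbb E_0\min(1,\mathcal L')-o(1).
$$

Formula (5.10) gives convergence of moment generating functions under the tilted measures. Under the tilt $\tilde{\mathcal L}_k$, the variable $Z_k-\theta$ is asymptotically standard normal. For $k\ne l$, the tilt $\tilde{\mathcal L}_k\tilde{\mathcal L}_l$ has total mass $1+o(1)$, and under it $(Z_k-\theta,Z_l-\theta)$ is asymptotically standard bivariate normal. Hence $\mathbb E_0\mathcal L'\to\Phi(-z)$, and the off-diagonal part of $\mathbb E_0\mathcal L'^2$ tends to $\Phi(-z)^2$.

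Since $2\theta\ge u$, the diagonal part is at most
$$
N^{-1}\exp\{-\theta^2+(2\theta-u)u\}\max_k\mathbb E_0\exp(uZ_k)\le2N^{-1}\exp\{u^2/2-(\theta-u)^2\}\le2/L .
$$
Thus $\mathcal L'\to\Phi(-z)$ in mean square, and $\liminf\mathcal R_n(\rho_n)\ge\Phi(-z)$. Letting $z\downarrow z_\infty$ completes the proof. ∎

### 5.2 Proof of Theorem 1(ii): the upper bound

The size was bounded in Section 3. Fix an alternative with $\mathcal E\ge\rho_n$, and rescale so that $\kappa^{-1}I\preceq\Sigma_1,\Sigma_n\preceq I$. This multiplies the geometric grid of ridge parameters by a deterministic factor. All bounds below are uniform over the alternatives.

**Step 1: choice of $l$ and $\lambda$.** By the construction of $\mathcal K$, there is an $l\in\mathcal K$ with $\alpha_{kl}\ge1-C/L$. Let $d_i$ denote the entries of $D_l$. Put
$$
\mu=(1-s)/s,\qquad r^*=1-n^{-1}\operatorname{tr}\Sigma(\Sigma+\mu I)^{-1},\qquad \lambda^*=\mu r^* .
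$$
The eigenvalues of $\Sigma(\Sigma+\mu I)^{-1}$ lie between $s/(s+\kappa(1-s))$ and $s$. Hence $r^*\ge1-ys\ge1/\kappa$. At $\lambda^*$, equation (5.3) is solved by $r^*$, with $M=\Sigma(\Sigma+\mu I)^{-1}$.

If $\lambda^*=0$, then $y\le1-1/\kappa$ and we take $\lambda=0$. Otherwise let $\lambda$ be the first point of the geometric grid above $\lambda^*+2/L$. With probability tending to one, $\operatorname{tr}S/p\in[1/(2\kappa),2]$, and then $\lambda\in\Lambda$. If $y>1-1/(2\kappa)$, then $\lambda^*\ge c$, so Lemma 2 applies.

Since $|\lambda-\lambda^*|\le C/L$, we have
$$
\lambda_{\min}(M)\ge\frac{s}{s+\kappa(1-s)}-\frac CL,\qquad \omega\le ys^2+\frac CL .
$$
The first formula in (2.2) now gives
$$
\frac{r^2\lambda_{\min}(M)^2\|H\|_F^2}{2v_0}=\frac{\lambda_{\min}(M)^2(1-\omega)}{2\omega}\|H\|_F^2\ge\Big(1-\frac CL\Big)\frac{e\,\mathcal E}{2}.\tag{5.12}
$$

**Step 2: the linear statistic.** Note that $\sum_{i\le k}d_i=-\sum_{i>k}d_i=n\alpha_{kl}\sqrt\tau$. Lemma 2(b) gives
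$$
\mathbb EV_l=-n\alpha_{kl}\sqrt\tau\,(r_1-r_n)+O(1).
$$
By (5.1) and (5.2), $\operatorname{Var}V_l\le C$. For $\lambda=0$, the variance bounds here and below follow by letting $\lambda\downarrow0$. If $n\sqrt\tau|r_1-r_n|\ge4\log n$, then $|V_l|>\log n$ with probability tending to one. We may therefore assume that
$$
n\sqrt\tau\,|r_1-r_n|\le4\log n.\tag{5.13}
$$

**Step 3: mean and variance of $T_l$.** Put
$$
\chi=\sum_id_i^2(r_i-\bar r)^2,\qquad A=\frac1n\sum_id_ir_i^2\Sigma_i=\alpha_{kl}\sqrt\tau\,(r_1^2\Sigma_1-r_n^2\Sigma_n).
$$
We have $T_l=\sum_{i\ne j}d_id_jK_{ij}^2+\sum_id_i^2B_{ii}^2$, where $B_{ii}=\bar r-r_i+O_*(n^{-1/2})$. Since $\sum|d_i|\le n$ and $\sum d_i^2=n$, Lemma 2(b) and (c) give
$$
\mathbb ET_l\ge\mathbb E\operatorname{tr}(AGAG)+\chi/2-C\ge\|\bar G^{1/2}A\bar G^{1/2}\|_F^2+\chi/2-C.\tag{5.14}
$$
The last step uses $\|A\|_F^2\le Cn$. By (5.13),
$$
\big\|A-\alpha_{kl}\bar r^2\,\Sigma^{1/2}H\Sigma^{1/2}\big\|_F\le Cn^{-1/2}\log n.\tag{5.15}
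$$

Let $E=D_lBD_l$. By (5.2), $\nabla T_l=4GX(E-n^{-1}(\operatorname{tr}E)I)R$, so $\|\nabla T_l\|_F^2\le16\|G\|\|E\|_F^2$. Lemma 2(b) and $\|D_l\|^2\le n$ give
$$
\|E\|_F^2=\sum_{i,j}d_i^2d_j^2B_{ij}^2=O_*\big(n(1+\chi)\big).
$$
Hence (5.1) yields
$$
\operatorname{Var}T_l\le C(1+\chi).\tag{5.16}
$$

**Step 4: the critical value.** Lemma 1(a) gives $c_{l,\lambda}\le Cw_l^{-1/28}$. This is always at most $C\log n$. If $l_*\le L^{13}$, then $w_l\ge L^{-7}$ and the bound is at most $CL^{1/4}$.

If $l_*>L^{13}$ and $v\ge c$, the error of the normal approximation in Lemma 1(b) is at most $L^{-3}l_*^{-1/4}$. Also $\Phi(-\sqrt{2L+6\log L})\le L^{-3}/\log n$. So for every $l$ and all large $n$,
$$
c_{l,\lambda}\le v+2v\sqrt{2L+6\log L}\qquad\text{on }\{v\ge c\}.\tag{5.17}
$$

**Step 5: conclusion.** Suppose first that $\|H\|_F\le n^{1/4}$, so that $\delta\le2n^{-1/4}$. Lemma 2(d) gives $\bar G\succeq(1-C\delta)(r\Sigma+\lambda I)^{-1}$. The map $P\mapsto\operatorname{tr}(APAP)$ is increasing on positive semidefinite matrices. Combining (5.14), (5.15) and (5.12), we obtain
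$$
\mathbb ET_l\ge\Big(1-\frac CL\Big)r^2\|M^{1/2}HM^{1/2}\|_F^2+\frac\chi2-C\ge2v_0\Big(1-\frac CL\Big)\big(\sqrt{2L}+z_n\big)+\frac\chi2-C .
$$
By Lemma 2(d) and (5.17), $c_{l,\lambda}\le2v_0\sqrt{2L}+C$ with probability tending to one. Chebyshev's inequality and (5.16) give
$$
\mathbb P(T_l\le c_{l,\lambda})\le o(1)+\frac{C(1+\chi)}{(cz_n+\chi/2-C)^2}\to0 .
$$

Now suppose that $\|H\|_F>n^{1/4}$. Operator convexity of the inverse gives $\bar G\succeq(\Sigma+\lambda I)^{-1}\succeq cI$. Then (5.14) and (5.15) yield $\mathbb ET_l\ge c\sqrt n+\chi/2-C$. Since $c_{l,\lambda}\le C\log n$, Chebyshev's inequality applies again. ∎

### 5.3 Proofs of Corollary 1 and Theorem 2

*Proof of Corollary 1.* Let $\kappa'=\max\{\kappa^2,2/(1-y_\infty)\}$. For this bound on the condition number, $s=1$ and $e=1-y$ for large $n$. The priors of Section 5.1, built for $\kappa'$, satisfy $\|\Sigma_1^{-1}\Sigma_n-I\|\le n^{-c}$ with high probability. So they satisfy (A-3), and the lower bound follows.

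For $\lambda=0$, the matrix $K$ is affine invariant, and we may take $\Sigma_1=I$. Then (A-2) holds with $\kappa'$, and Section 5.2 uses only $\lambda=0$. ∎

*Proof of Theorem 2.* By invariance, assume $\kappa^{-2}I\preceq\Sigma_1,\Sigma_n\preceq I$, and take $\lambda=0$. Let $F(j)=\mathbb E\log|S|$ when the first $j$ columns have covariance $\Sigma_1/n$ and the others have covariance $\Sigma_n/n$. We show that $F$ is concave up to a small error.

Fix $1\le j\le n-1$ and delete columns $j$ and $j+1$, which gives $S'$ and $G'$. Call these columns $x$ and $x'$, and put $a=x^\top G'x$, $a'=x'^\top G'x'$ and $b=x^\top G'x'$. Then
$$
\log|S|=\log|S'|+\log(1+a)+\log(1+a')-\frac{b^2}{(1+a)(1+a')}+O(b^4),
$$
and $b=O_*(n^{-1/2})$. The second difference of $F$ is the alternating sum over the four choices of covariances for $(x,x')$. The first three terms cancel in this sum. By Lemma 2(a), applied to the model with a change at $j$,
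$$
F(j+1)-2F(j)+F(j-1)=-n^{-2}\,\mathbb E\operatorname{tr}(AG'AG')+O(n^{-2}),\qquad A=r_1\Sigma_1-r_n\Sigma_n .
$$
Since $G'\succeq\|S'\|^{-1}I$, the expectation is at least $c\|A\|_F^2$.

The definition of $r_i$ gives $r_n-r_1=n^{-1}\operatorname{tr}A\bar G$, so $|r_1-r_n|\le Cn^{-1/2}\|A\|_F$. The identity $r_1(\Sigma_1-\Sigma_n)=A-(r_1-r_n)\Sigma_n$ then shows that $\|\Sigma_1-\Sigma_n\|_F\le C\|A\|_F$. Summing the second differences, we obtain
$$
F(k)-tF(n)-(1-t)F(0)\ge\frac\tau2\big(c\|\Sigma_1-\Sigma_n\|_F^2-C\big)\ge c\,\mathcal E-C.\tag{5.18}
$$

By Bartlett's decomposition, the first two log-determinants in $\ell_k$ equal their means under $\Sigma=I$, plus $\log|\Sigma_1|$ and $\log|\Sigma_n|$ respectively, up to $O_{\mathbb P}(1)$. Also, $F(n)-\log|\Sigma_1|$ and $F(0)-\log|\Sigma_n|$ both equal the mean of $\log|\hat\Sigma_{1:n}|$ under $\Sigma=I$, up to $O(1)$.

The total centred scatter matrix dominates the sum of the two within-segment scatter matrices. That sum has the law of $nS$ with one column deleted from each segment. Deleting two columns changes $\log|S|$ by $O_*(1)$, and $\operatorname{Var}\log|S|\le C$ by (5.1). Hence $\log|\hat\Sigma_{1:n}|\ge F(k)-O_{\mathbb P}(1)$. Together with (5.18), this proves the displayed bound of the theorem.

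If $\rho_n\to\infty$, the likelihood ratio test with a level tending to zero slowly enough has vanishing risk. Conversely, suppose that $\rho_n$ is bounded along a subsequence. Use Steps 1–4 of Section 5.1 with $\kappa'$ as above, $k=\lfloor n/2\rfloor$ and a large constant $\theta$. By (5.11) and Lemma 1(b), the risk is at least
$$
\mathbb E_0\min(1,\tilde{\mathcal L}_k)-o(1)\to2\Phi(-\theta/2)>0.\qquad∎
$$

## A Supplementary Material

### A.1 Proof of Lemma 1

**Alternating traces.** We use the orthogonal Weingarten formula of Collins and Śniady (2006):
$$
\mathbb E\prod_{a=1}^{2J}O_{i_aj_a}=\sum_{\pi,\sigma}\delta_\pi(\mathbf i)\,\delta_\sigma(\mathbf j)\operatorname{Wg}(\pi,\sigma),\qquad |\operatorname{Wg}(\pi,\sigma)|\le C_Jn^{-J}.
$$
The sum runs over pairings of $\{1,\dots,2J\}$, and $\delta_\pi(\mathbf i)$ indicates that paired indices agree.

Let $A_a$ and $C_a$ be symmetric and traceless, and apply this formula to an even power of the trace in (A.1) below. Each term is a Weingarten weight times a product of traces of words, either in the $A_a$ or in the $C_a$. Every matrix occurrence is used exactly once. Words of length one have trace zero. The trace of a longer word is bounded by the product of the Frobenius norms of its letters. Therefore
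$$
\operatorname{tr}(OA_1O^\top C_1\cdots OA_jO^\top C_j)=O_*\Big(\prod_{a=1}^j\frac{\|A_a\|_F\|C_a\|_F}{n}\Big).\tag{A.1}
$$
This proves (a).

**Integration by parts.** Let $J$ range over the matrices $e_ae_b^\top-e_be_a^\top$ with $a<b$. Let $\partial_J$ denote differentiation along $O\mapsto\exp(uJ)O$, so that $\partial_JB=[J,B]$. Put $\Delta=\sum_J\partial_J^2$. For every matrix $N$,
$$
\sum_JJNJ=N^\top-(\operatorname{tr}N)I .
$$
Writing $D=D_k$, this identity gives $\Delta B=-2nB$ and
$$
\sum_J\operatorname{tr}\big([J,B]D[J,B]D\big)=2\{\operatorname{tr}(B^2D^2)-V_k^2-T_k\}.
$$
Using $D^2=I+\gamma_kD$, we obtain
$$
-\frac{\Delta T_k}{4(n+1)}=T_k-v+\zeta_k,\qquad \zeta_k=\frac{v-\gamma_k\operatorname{tr}(B^2D)+V_k^2}{n+1}.
$$
Since $|\gamma_k|\le\sqrt{2n}$, (A.1) gives $\zeta_k=O_*(n^{-1/2})$.

Let $E_k=D_kBD_k$. Then $\partial_JT_k=2\operatorname{tr}(J[B,E_k])$. Invariance of Haar measure yields the identity in (b), with
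$$
\Gamma_{kl}=\frac{\sum_J\partial_JT_k\,\partial_JT_l}{4(n+1)}=\frac{4}{n+1}\big\{\operatorname{tr}(B^2E_kE_l)-\operatorname{tr}(BE_kBE_l)\big\}.
$$
The second trace is $O_*(1)$ by (A.1). For the first, write $\alpha=\alpha_{kl}$, $\ B^2=vI+B_2$ and $D_kD_l=\alpha I+N$. The matrices $B_2$ and $N$ are traceless, with $\|B_2\|_F^2\le n$ and $\|N\|_F^2\le n/(\tau_k\wedge\tau_l)$. Expanding gives
$$
\begin{aligned}
\operatorname{tr}(B^2E_kE_l)={}&nv^2\alpha^2+3v\alpha\operatorname{tr}(B_2N)+v\operatorname{tr}(BNBN)\\
&+\alpha\operatorname{tr}(B_2D_kB_2D_l)+\operatorname{tr}(B_2D_kBNBD_l).
\end{aligned}
$$
By (A.1), the last four terms are $O_*(1/(\tau_k\wedge\tau_l))$. This proves the expansion of $\Gamma_{kl}$.

For continuous $h$ with values in $[0,1]$, the solution $f$ of Stein's equation $f'(z)-zf(z)=h(z)-\int h\,d\Phi$ satisfies $|f|,|f'|\le2$. Apply the identity in (b) to $f((T_k-v)/(2v))$. The approximation error is at most
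$$
2\,\mathbb E\big|1-\Gamma_{kk}/(4v^2)\big|+\mathbb E|\zeta_k|/v\le Cv^{-2}(n\tau_k)^{-1/2}.
$$
Approximating indicators by such functions $h$ completes the proof of (b).

**Exponential moments.** Deterministically, $|\gamma_k\operatorname{tr}(B^2D)|\le|\gamma_k|\sum|d_i|\le2n$. Hence $v-\zeta_k\le3$, and
$$
\Gamma_{kk}=\frac{2\|[B,E_k]\|_F^2}{n+1}\le\frac8n\|E_k\|_F^2=\frac8n\big\{nv+2\gamma_k\operatorname{tr}(B^2D)+\gamma_k^2T_k\big\}\le40+\frac{8T_k^+}{n\tau_k}.
$$
Let $\phi(\theta)=\mathbb E\exp(\theta T_k)$. Part (b) and the inequality $T^+\exp(\theta T)\le T\exp(\theta T)+1/\theta$ give
$$
\phi'\le(3+40\theta)\phi+\frac{8\theta}{n\tau_k}\Big(\phi'+\frac1\theta\Big).
$$
For $\theta\le n\tau_k/16$, this implies $\phi'\le(6+80\theta)\phi+32$, because $n\tau_k\ge1/2$. Gronwall's inequality proves (c). ∎

### A.2 Proof of Lemma 2

The arguments are of the leave-one-out type that is standard in random matrix theory (Bai and Silverstein, 2010).

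**Preliminaries.** The function $r\mapsto r-1+n^{-1}\operatorname{tr}M$ has derivative at least one. Its root satisfies $r\ge1-y$, and also $1/r=1+n^{-1}\operatorname{tr}\Sigma(r\Sigma+\lambda I)^{-1}\le1+y/\lambda$. So $r\ge c$. Since $0\preceq M\preceq I$, we have $1-\omega\ge r$. The remaining claims about $v_0$ and $r(\cdot)$ follow from $M\succeq cI$ and the implicit function theorem.

**Part (a).** If $\lambda\ge c$, then $\|G'\|\le1/c$. Suppose instead that $y\le1-c$, and let $X'$ be the reduced data matrix. For a unit vector $u$, the variable $\|X'^\top u\|^2$ stochastically dominates $\chi^2_{n-2}/(\kappa n)$. Thus $\mathbb P(\|X'^\top u\|\le2\eta)\le(C\eta)^{n-2}$.

Take a union bound over an $\eta^{1+c'}$-net of the sphere, which has at most $(3\eta^{-1-c'})^p$ points. For a small fixed $c'>0$ and all $\eta\le\eta_0$, this gives
$$
\mathbb P\big(s_{\min}(X')\le\eta\big)\le(C\eta)^{cn}+\mathbb P\big(\|X'\|>\eta^{-c'}\big).
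$$
The last term is at most $\exp(-cn\eta^{-2c'})$. Hence $G'=O_*(1)$ and $r_i\ge c$. We may now assume $\lambda>0$, since the case $\lambda=0$ follows by taking limits.

Let $G^{(i)}$ be the version of $G$ without column $i$. Then
$$
P_i:=G^{(i)}-G=\frac{G^{(i)}x_ix_i^\top G^{(i)}}{1+x_i^\top G^{(i)}x_i},\qquad 0\preceq\mathbb E[P_i\mid G^{(i)}]\preceq n^{-1}G^{(i)}\Sigma_iG^{(i)}.\tag{A.2}
$$
The matrix $P_i$ has rank one and norm $O_*(1)$. By (5.1), $\operatorname{tr}\Sigma_iG-\operatorname{tr}\Sigma_i\bar G=O_*(1)$. Consequently
$$
n^{-1}\operatorname{tr}\Sigma_iG'=r_i^{-1}-1+O_*(n^{-1}).
$$

Let $f(x)=(1+x^\top G'x)^{-j}$. Given $G'$, the variance of $x^\top G'x$ is $O_*(n^{-1})$. Taylor's formula gives
$$
f(x)=r_i^j+O_*(n^{-1/2}),\qquad \mathbb E[f(x)\mid G']=r_i^j+O_*(n^{-1}).\tag{A.3}
$$
Gaussian integration by parts gives, conditionally on $G'$,
$$
\mathbb E[xx^\top f(x)]=n^{-1}\Sigma_i\,\mathbb Ef+n^{-2}\Sigma_i\,\mathbb E[\nabla^2f]\,\Sigma_i .
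$$
Since $\|\nabla^2f\|\le C\|G'\|$ everywhere, (a) follows.

**Part (b).** We have $R_{ii}=(1+x_i^\top G^{(i)}x_i)^{-1}$, so the claims about $R_{ii}$ follow from (A.3).

For $i\ne j$, delete both columns and put $a_i=x_i^\top G'x_i$ and $b=x_i^\top G'x_j=O_*(n^{-1/2})$. By the Schur complement formula, the $\{i,j\}$ block of $R$ is the inverse of
$$
\begin{pmatrix}1+a_i&b\\ b&1+a_j\end{pmatrix},
$$
whose determinant is at least one. Thus $|K_{ij}|\le|b|$ and
$$
\big|K_{ij}^2-b^2(1+a_i)^{-2}(1+a_j)^{-2}\big|\le2b^4 .
$$
By (a), the conditional mean of $b^2(1+a_i)^{-2}(1+a_j)^{-2}$ given $G'$ is
$$
n^{-2}r_i^2r_j^2\operatorname{tr}(\Sigma_iG'\Sigma_jG')+O_*(n^{-2}).
$$
Replacing $G'$ by $G$ changes the trace by $O_*(1)$, because $G'-G$ has rank at most two.

**Part (c).** Let $\mathbb E_i$ denote conditional expectation given $x_1,\dots,x_i$, and let $\mathcal Q(P)=\operatorname{tr}(APAP)$. We have $G-\bar G=-\sum_i(\mathbb E_i-\mathbb E_{i-1})P_i$. Orthogonality of martingale differences gives
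$$
\mathbb E\mathcal Q(G)=\mathcal Q(\bar G)+\sum_i\big\{\mathbb E\mathcal Q(\mathbb E_iP_i)-\mathbb E\mathcal Q(\mathbb E_{i-1}P_i)\big\}.
$$
The first term in braces is nonnegative, because $\mathbb E_iP_i\succeq0$. The second is at most $C\|A\|_F^2/n^2$ by (A.2).

**Part (d).** We have $Gx_i=R_{ii}G^{(i)}x_i$. By (a) and (A.2),
$$
\mathbb E[Gx_ix_i^\top]=n^{-1}r_i\bar G\Sigma_i+O(n^{-2}).
$$
Summing over $i$ and using $G(S+\lambda I)=I$, we get
$$
\bar G\big\{\bar r\Sigma+\tau(r_1-r_n)(\Sigma_1-\Sigma_n)+\lambda I\big\}=I+O(n^{-1}).
$$
Also $\tau|r_1-r_n|\le\tau n^{-1}|\operatorname{tr}(\Sigma_1-\Sigma_n)\bar G|\le C\delta$. Hence $\bar G=(\bar r\Sigma+\lambda I)^{-1}+O(\delta)$.

Put $g(\lambda)=n^{-1}\operatorname{tr}R=1-y+\lambda n^{-1}\operatorname{tr}G$. By (b), $\mathbb Eg=\bar r+O(n^{-1})$. So $\bar r$ solves (5.3) up to an error $O(\delta)$, and therefore $\bar r=r+O(\delta)$. By (5.1), $g=r+O_*(\delta)$.

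Finally, $v=g-\lambda g'-g^2$, and $|g''|\le C\|G\|^2$ on $[\lambda,\infty)$. Comparing the difference quotients of $g$ and $r$ with step $\delta^{1/2}$ gives $g'=r'+O_*(\delta^{1/2})$. Differentiating (5.3) gives
$$
\lambda r'=\frac{r(1-r-\omega)}{1-\omega}.
$$
Hence $r-\lambda r'-r^2=r^2\omega/(1-\omega)=v_0$, which completes the proof. ∎
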